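\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Gys}{\mathsf{G}}
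\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\FGauge}{F\text{-}\mathsf{Gauge}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Prism}{{\mathbf{\Delta}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Prismatic Poincar\'e duality for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove prismatic Poincar\'e duality, with coefficients, for all proper smooth algebraic stacks with affine diagonal. The stabilizers may be wild or non-reduced. One side of the duality is a local cohomology, which we show to be an $F$-gauge.
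\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Goal}
The cochain complex of a closed oriented manifold, with coefficients in a field $k$, is self-dual up to a shift. This fails for orbifolds when the characteristic of $k$ divides the order of a stabilizer: already the classifying space of a finite group $H$ then has cohomology in infinitely many degrees. Benson and Carlson \cite{BC} discovered that a duality survives nonetheless, and Greenlees \cite{Gre} expressed it through local cohomology; see also \cite{DGI}. If $\Gamma_+$ denotes local cohomology with respect to the classes of positive degree, then
\begin{equation}\label{bcg}
(\Gamma_+\RG(\B H,k))^\vee\cong\RG(\B H,k).
\end{equation}
On a closed manifold these classes are nilpotent, so $\Gamma_+$ changes nothing.

In integral $p$-adic Hodge theory, the counterpart of the duality for manifolds is due to Tang \cite[Theorem 6.4]{Tan}. For a prism $(A,I)$ and a proper smooth formal algebraic space $X$ of dimension $d$ over $A/I$, it is an isomorphism of $F$-gauges
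\begin{equation}\label{tang}
\RG_\Prism(X/A)^\vee\cong\RG_\Prism(X/A)\{d\}[2d].
\end{equation}

Our goal is a common generalization of (\ref{bcg}) and (\ref{tang}) to proper smooth algebraic stacks. It applies, for instance, to $\overline{\mathcal{M}}_{g,n}$ at every prime, and to quotients of proper smooth schemes by arbitrary finite locally free group schemes.

\subsection{Results}
Let $(A,I)$ be a bounded prism. Let $X$ be a proper smooth algebraic stack over $\spf(A/I)$ of pure dimension $d$, whose diagonal is affine, or equivalently finite. Let $P$ be the coarse moduli space of its reduction modulo $p$. Let $\EE$ be a dualizable $F$-gauge on $X$ (Definition \ref{defcoef}), for example the unit.

An $F$-gauge is determined by its specializations to certain rings $B$ (Definition \ref{defspec}). Suitable choices of $B$ give Hodge, Hodge--Tate and de Rham cohomology modulo $p$, and prismatic cohomology modulo any power of $(p,I)$. For each $B$, the cohomology of $X$ is a sheaf of algebras on $P$, and that of $\EE$ is a sheaf of modules. We apply $\Gamma_+$ to the latter sheaf and then take global sections.

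\begin{theorem}[Theorem \ref{basechange}]\label{introbc}
The resulting complexes commute with base change in $B$. Hence they are the specializations of an $F$-gauge $\RG_{\Prism,+}(X/A,\EE)$, which maps naturally to $\RG_\Prism(X/A,\EE)$.
\end{theorem}

Here is the main result.

\begin{theorem}[Theorem \ref{main}]\label{intromain}
There is a canonical isomorphism of $F$-gauges
$$\RG_{\Prism,+}(X/A,\EE)^\vee\cong\RG_\Prism(X/A,\EE^\vee)\{d\}[2d].$$
\end{theorem}

One may ask whether $\Gamma_+$ can be omitted, or at least applied after taking global sections. Neither is possible in general, but both are possible in large classes of examples.

\begin{theorem}[Proposition \ref{tame}, Theorem \ref{global}, Example \ref{counter}]\label{introsharp}\leavevmode
\begin{enumerate}
\item The map $\RG_{\Prism,+}(X/A)\to\RG_\Prism(X/A)$ is an isomorphism if and only if $X$ is Deligne--Mumford with stabilizers of order prime to $p$.
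\item Suppose that $X$ is Deligne--Mumford, or is the quotient of an algebraic space by a finite locally free group scheme. Then each specialization of $\RG_{\Prism,+}(X/A,\EE)$ is the local cohomology of the global cohomology of $\EE$, with respect to the global classes of positive degree.
\item There is an $\alpha_p$-gerbe with twisted band over $\P^1_{\F_p}$ for which this global local cohomology does not satisfy duality.
\end{enumerate}
\end{theorem}

By (1) and (2), Theorem \ref{intromain} yields both (\ref{tang}), for bounded prisms, and (\ref{bcg}).

Several relatives of (\ref{tang}) are known. Guo and Reinecke \cite{GR} proved a duality with coefficients in prismatic $F$-crystals. Annala, Hoyois and Iwasa \cite{AHI} proved a motivic duality for smooth projective schemes. Kipp \cite{Kip}, using a criterion of Zavyalov \cite{Zav}, constructed a six-functor formalism for $F$-gauges which removes the properness assumption. These results concern schemes and formal schemes. The cohomology of stacks has been studied in \cite{Tot,ABM,KP}, but we know of no earlier prismatic duality for stacks with wild or non-reduced stabilizers. A six-functor formalism can usually be extended to stacks by descent, and this gives an abstract predual of cohomology as a colimit over charts. The content of Theorem \ref{intromain} is that a predual is computed by the cohomology itself.

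The main difficulty is to find enough cohomology classes to compute $\Gamma_+$. In Hodge cohomology they are supplied by the finite generation theorem of Touz\'e and van der Kallen \cite{TvdK}. We need classes that survive both the Hodge--de Rham and the conjugate spectral sequence, and neither of these degenerates even for $\B\alpha_p$ \cite{ABM}. We obtain such classes in \S\ref{secloc} from Petrov's decomposition of the de Rham complex of $\B\GL_N$ \cite{Pet}.

After that we follow the strategy of \cite{Tan}, which goes back to Clausen: construct the duality map from the diagonal, and test it on Hodge cohomology. The diagonal of a stack is finite but not an immersion, so in \S\ref{secgysin} we construct Gysin maps for finite morphisms in a form that descends to stacks. The proof is completed in \S\ref{secdual}.

\begin{remark}
We do not treat animated prisms, nor proper stacks whose stabilizers contain abelian varieties. For algebraic spaces, we have not compared our isomorphism with the one constructed in \cite{Tan}.
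\end{remark}

\subsection{Conventions}
The prime $p$, the bounded prism $(A,I)$ and the stack $X$ are fixed as above.
\begin{itemize}
\item Categories are $\infty$-categories, tensor products are derived, and indexing is cohomological. Rings, and modules over them, are classical. By an ``algebra'' in a derived category we mean an $\mathbb{E}_\infty$-algebra.
\item Formal schemes and stacks are $p$-adic and lie over $A/I$. We put $A_0=A/(p,I)$, and a subscript $0$ denotes base change to $A_0$.
\item If $z=(z_1,\ldots,z_r)$ are cohomology classes of an algebra and $M$ is a module over it, then $M/z$ is the iterated cofiber of the maps $z_i\colon M[-\deg z_i]\to M$.
\end{itemize}

\section{\texorpdfstring{$F$}{F}-gauges on stacks}

This section sets up the cohomology theories and the d\'evissage to Hodge cohomology.

\subsection{Specializations}
Let $\R$ be the Rees algebra of the $I$-adic filtration on $A$. If $I=(\xi)$, then $\R=A[t,u]/(tu-\xi)$, with $t$ of weight $-1$ and $u$ of weight $1$. The $(p,I)$-complete filtered complexes over $A$ are the quasicoherent complexes on $\spf(\R)/\G_m$. The open loci $t\ne0$ and $u\ne0$ are both $\spf(A)$. By \cite[\S2.3]{Tan}, an $F$-gauge is such a complex, together with an isomorphism between its restriction to $t\neq0$ and $\varphi^*$ of its restriction to $u\neq0$. Thus $\FGauge(A,I)=\D(\cS)$, where the stack $\cS$ is the coequalizer of the two resulting maps $\spf(A)\rightrightarrows\spf(\R)/\G_m$.

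\begin{definition}\label{defspec}
A \emph{specialization} is a ring $B$ over $\R$ in which $(p,I)$ is nilpotent. Morphisms of specializations are morphisms of affine schemes over $\cS$. For an $F$-gauge $N$, its pullback to $B$ is denoted $N_B$.
\end{definition}

Since $A$ is bounded and $\R$ is $A$-flat, we have
\begin{equation}\label{limB}
\FGauge(A,I)=\lim_B\D(B).
\end{equation}

Our constructions do not depend on a generator of $I$, and their properties can be checked Zariski locally on $\spf(A)$. So we choose a generator whenever we use $u$. We then have the graded specializations
$$\R_0=A_0[t,u]/(tu),\qquad A_0[t],\qquad A_0[u],\qquad A_0.$$
The last one is the \emph{Hodge specialization}. On it the twist $\{1\}$ becomes a shift of weights, denoted $(1)$. The letter $s$ stands for either $t$ or $u$.

\begin{remark}\label{devissage}
A module over a specialization is, as an $\R$-module, a finite extension of $A_0[t]$-modules and $A_0[u]$-modules. Indeed, filter it by the powers of $(p,I)$, and note that for an $\R_0$-module $E$, the submodule $uE$ is killed by $t$.
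\end{remark}

\begin{construction}[Weight filtration]\label{weight}
Let $N$ be a graded $A_0[s]$-complex. Base change along $s\mapsto s\tau$, with $\tau$ as a Rees parameter, gives $N$ a filtration by graded $A_0[s]$-complexes with graded pieces $(N/s)_w\otimes_{A_0}A_0[s]$. This \emph{weight filtration} is functorial and symmetric monoidal.

It is finite if $N/s$ has finitely many nonzero weights and each $\H^i(N)$ vanishes in weights $\ll0$ (for $s=u$) or $\gg0$ (for $s=t$). This is the graded Nakayama lemma. More generally, we call a filtration \emph{finite modulo} a subcategory if all sufficiently small steps, and the quotients by all sufficiently large steps, lie in that subcategory.
\end{construction}

\begin{example}[Prismatic cohomology]\label{prismatic}
For a smooth affine formal scheme $U$, let $\Prism_U$ be its prismatic cohomology relative to $A$, an algebra in $\FGauge(A,I)$. We recall the following from \cite[Theorems 1.8, 1.16]{BS}, \cite[\S5.1, \S5.2, \S9.1]{BL} and \cite[\S2.3, \S6]{Tan}.
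\begin{enumerate}
\item The specialization of $\Prism_U$ to $A_0[t]$ is the Hodge-filtered de Rham complex of $U_0$. Its specialization to $A_0[u]$ is the conjugate-filtered Hodge--Tate complex over $A_0$. Its Hodge specialization is $\Omega^\star_{U_0}=\bigoplus_j\Omega^j_{U_0}[-j]$, with $\Omega^j$ in weight $j$.
\item (K\"unneth formula) For transversal maps $Z\to V\leftarrow V'$ of smooth affine formal schemes, $\Prism_Z\otimes_{\Prism_V}\Prism_{V'}=\Prism_{Z\times_VV'}$.
\item The classes $1$ and $c_1(\O(\infty))$ give $\RG_\Prism(\P^1_U/A)=\Prism_U\oplus\Prism_U\{-1\}[-2]$.
\end{enumerate}
\end{example}

\subsection{Coefficients}
A \emph{chart} of $X$ is a smooth map $U\to X$ from an affine formal scheme. Morphisms of charts are arbitrary maps over $X$.

\begin{definition}\label{defcoef}
The category of \emph{$F$-gauges on $X$} is $\lim_U\Mod_{\Prism_U}(\FGauge(A,I))$, where $U$ runs over the charts. For a dualizable object $\EE$, a specialization $B$ and a $B$-module $E$, put
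$$\RG_\Prism(X/A,\EE)=\lim_U\EE(U),\qquad \RG(X,\EE;E)=\lim_U\big(\EE(U)_B\otimes_BE\big).$$
The first limit is taken in $\FGauge(A,I)$ and the second in $\D(B)$. The second depends only on $E$ as an $\R$-module. We omit $\EE$ when it is the unit, so $\RG(X;B)$ is an algebra.
\end{definition}

These limits are infinite, so we cannot assume that they commute with base change. This is why we work with each specialization separately.

Let $\AA=\bigoplus_j\AA_j$, where $\AA_j=\Lambda^j\mathrm{L}_{X_0/A_0}[-j]$. This is a graded algebra in $\D(X_0)$, and each $\AA_j$ is perfect. For a perfect complex $F$ on $X_0$, write $F\otimes\Omega^\star$ for the system $U\mapsto F(U_0)\otimes\Omega^\star_{U_0}$. By smooth descent for exterior powers of the cotangent complex (see \cite[\S2]{ABM}), its cohomology with coefficients in an $A_0$-module $E$ is $\RG(X_0,F\otimes\AA\otimes E)$.

\begin{lemma}\label{coef}
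Let $\EE$ be a dualizable $F$-gauge on $X$.
\begin{enumerate}
\item Its Hodge specialization is a finite extension of weight shifts of systems $F\otimes\Omega^\star$ with $F$ perfect.
\item The weight filtration of each $\EE(U)_{A_0[s]}$ is finite.
\item There is a constant $c$ such that $\EE(U)_B$ has Tor amplitude in $[-c,c+\dim U]$ for all $U$ and $B$.
\item Let $E$ be an $A_0[s]$-module, and let $E^\circ$ be $E$ with $s$ acting by zero. The weight filtration on $\RG(X,\EE;E)$ has associated graded $\RG(X,\EE;E^\circ)$, and is finite modulo $\D^{\ge n}$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dualizable graded modules over a graded algebra are perfect. So (2) follows from the case of the unit. The complexes $\EE(U)_{A_0}\otimes_{\Omega^\star}\O$ descend to a finite sum $\bigoplus_wF_w$ of perfect complexes on $X_0$. If $w$ is minimal with $F_w\neq0$, then $\EE(U)_{A_0}$ vanishes in weights $<w$ and equals $F_w(U_0)$ in weight $w$. This gives a map $F_w\otimes\Omega^\star\to\EE_{A_0}$. Passing to its cofiber proves (1) by induction.

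Part (3) follows from (1), (2) and Remark \ref{devissage}. For (4), note that by (1), after enlarging $c$, the weight $w$ part of $\EE(U)_{A_0}\otimes E$ vanishes for $w<-c$ and always lies in $\D^{\ge w-c}$.
\end{proof}

The same d\'evissage shows that $U\mapsto\EE(U)_B\otimes E$ is an \'etale sheaf. So $\RG(X,\EE;E)$ is the totalization over the \v{C}ech nerve of a surjective chart. By (3), it commutes with filtered colimits of modules $E$, and with tensoring by a complex of finite Tor amplitude. None of this uses properness.

\subsection{Small neighborhoods}
Choose a proper smooth model $X_1$ of $X_0$, with finite diagonal, over a finitely generated $\F_p$-subalgebra of $A_0$. Let $P_1$ be its coarse space. For an \'etale map $W\to P$, let $X_W\to X$ be the \'etale map lifting $X_0\times_PW\to X_0$.

\begin{definition}
An \'etale map $W\to P$ is \emph{small} if $W$ is affine and $X_W$ receives a finite locally free surjection from an affine formal scheme.
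\end{definition}

An affine scheme \'etale over a small $W$ is small.

\begin{lemma}\label{small}
There is a Nisnevich cover of $P$ by small $W$. If $W$ is small, then $X_W=Y/G$, where $G=\GL_N$ and $Y$ is a smooth affine formal scheme.
\end{lemma}

\begin{proof}
The first claim is the slicing argument from the Keel--Mori theorem \cite[\S2]{Con}, which lifts to $X$ as follows. We may assume that a surjective chart $U$ has a model $U_1\to X_1$. Given a point of $X_1$, choose a closed point of the fiber of $U_1$ over its residual gerbe, and a system of parameters of this fiber there. Lift the parameters to functions on a neighborhood in $U_1$, and then in $U$. They form a fiberwise regular sequence, so after shrinking, their zero locus $V$ is flat and quasi-finite over $X$. By Zariski's main theorem, over an elementary \'etale neighborhood of the given point of $P_1$, an open and closed part of $V$ is finite and surjective. Since $P_1$ is noetherian, finitely many such neighborhoods form a Nisnevich cover.

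For the second claim, we may assume that the cover $g\colon V\to X_W$ has constant degree $N$. Let $Y$ be the frame bundle of $g_*\O_V$. The stabilizers act faithfully on $g_*\O_V$, so $Y$ is an algebraic space. It has a finite locally free affine cover, so it is affine.
\end{proof}

\begin{remark}\label{finitelimit}
Let $\mathcal{F}$ be a presheaf of complexes on the small $W$ that takes Nisnevich squares to pullbacks. Then it is a Nisnevich sheaf, and we write $\RG(P,\mathcal{F})=\lim_W\mathcal{F}(W)$. Induction along a splitting sequence of the above cover expresses $\RG(P,\mathcal{F})$ as an iterated finite limit of values $\mathcal{F}(W)$, in a way that does not depend on $\mathcal{F}$; cf.\ \cite[\S3.4, \S3.7]{Lur}.
\end{remark}

Let $W$ be small, and let $\g$ be the Lie algebra of $G$, viewed also as a vector bundle on $X_{W,0}$. Let $\BB$ be the pullback of $\bigoplus_j\Lambda^j\mathrm{L}_{\B G}[-j]$ to $X_{W,0}$. As $\mathrm{L}_{\B G}=\g^\vee[-1]$, its cohomology algebra is $\Sym(\g^\vee)$, with generators of degree $2$ and weight $1$ \cite{Tot}. The cotangent sequence of $X_{W,0}\to\B G$ gives $\AA$ an increasing multiplicative filtration by $\BB$-modules, with
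\begin{equation}\label{koszul}
\gr_a\AA=\BB\otimes\Omega^a_{X_{W,0}/\B G}[-a],\qquad 0\le a\le\dim Y=d+\dim G,
\end{equation}
where $\Omega^a$ has weight $a$.

\section{Local cohomology}\label{secloc}

In this section we show that local cohomology is computed by finitely many classes, and deduce that it is an $F$-gauge.

\subsection{Systems of parameters}

\begin{definition}
A module over an algebra $R$ is \emph{torsion} if every class in $\H^{>0}(R)$ acts locally nilpotently on its cohomology. The \emph{local cohomology} $\Gamma_+$ is the right adjoint to the inclusion of the torsion modules.
\end{definition}

Modules that are bounded above are torsion. Suppose that $z=(z_1,\ldots,z_r)$ are classes of positive even degree such that $R/z$ is bounded above. The modules on which all $z_i$ act locally nilpotently are generated under colimits by the shifts of $R/z$. So they are exactly the torsion modules, and
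$$\Gamma_+M=\Gamma_zM:=M\otimes_R\bigotimes_i\fib(R\to R[1/z_i]).$$
This has an exhaustive increasing filtration with graded pieces
\begin{equation}\label{cells}
(M/z)\big[\textstyle\sum_ia_i\deg z_i-r\big],\qquad a_1,\ldots,a_r\ge1.
\end{equation}

\begin{definition}\label{defparam}
Let $W$ be small. A finite sequence $z$ of classes of positive even degree in $\RG(X_W;B)$ is a \emph{system of parameters} if for every dualizable $\EE$ there is an integer $b$ with
$$\RG(X_{W'},\EE;E)/z\in\D^{\le b}$$
for all affine \'etale $W'\to W$ and all $B$-modules $E$.

\emph{Hodge parameters} are two finite sequences $x,y$ of homogeneous classes of positive even degree in $\RG(X_{W,0},\AA)$, such that:
\begin{enumerate}
\item[(a)] the $x_i$ have weight $0$, and $\RG(X_{W,0},F/x)$ is bounded above uniformly in the quasicoherent sheaf $F$;
\item[(b)] $\AA/y$ has only finitely many nonzero weights on $X_{W,0}$.
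\end{enumerate}
\end{definition}

Both notions are stable under replacing classes by their powers. A system of parameters remains one after restriction to $W'$ and after any change of specialization $B\to B'$.

\begin{theorem}\label{param}
Let $W$ be small. Then there are Hodge parameters that lift to homogeneous classes of $\RG(X_W;\R_0)$. Every such lift is a system of parameters. Moreover, $\RG(X_W;B)$ has a system of parameters for every specialization $B$.
\end{theorem}

\subsection{Constructing parameters}
We prepare the proof with two general lemmas.

\begin{lemma}\label{lift}
Let $B'\to B$ be a surjection of specializations over $\R$ whose kernel $J$ satisfies $J^2=pJ=0$. Then the $p$-th power of any class of even degree in $\RG(X_W;B)$ lifts to $\RG(X_W;B')$. The same holds for $X$ in place of $X_W$.
\end{lemma}

\begin{proof}
The extension is classified by a $B'$-algebra map $B\to B\oplus J[1]$. Applying the lax symmetric monoidal functor $\RG(X_W;-)$ shows that the connecting map $\H^*(X_W;B)\to\H^{*+1}(X_W;J)$ is a derivation. So it kills $p$-th powers.
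\end{proof}

\begin{lemma}\label{uniform}
Let $\YY$ be a separated algebraic stack of finite type over $\F_p$ with a finite locally free affine cover. Let $x$ be a finite sequence of classes of positive even degree in $\H^*(\YY,\O)$. Suppose that for each point of $\YY$ over a finite field $k$, with stabilizer $H$, and each finite-dimensional $H$-module $M$, the $k[x]$-module $\H^*(H,M)$ is finite. Then $\RG(\YY,F/x)$ is bounded above uniformly in the quasicoherent sheaf $F$.
\end{lemma}

\begin{proof}
The complex $F/x$ lies in degrees $\le b=\sum_i(\deg x_i-1)$. We show that its cohomology does too.

First let $F$ be a finite-dimensional $H$-module. For each simple module $M$, the assumption gives $\Ext^i_H(M,F/x)=0$ for $i\gg0$. So $F/x$ is represented by a bounded complex of injectives. Injective $H$-modules are projective, so the part of this complex above degree $b$ splits off. Hence $\RG(H,F/x)\in\D^{\le b}$. This proves the claim for sheaves of finite length on $\YY$.

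Next let $F$ be coherent. The \v{C}ech complex of the finite cover consists of finite modules over the noetherian ring $\H^0(\YY,\O)$. By the Artin--Rees lemma, the completion of $\H^i(\YY,F/x)$ at a maximal ideal $\mathfrak{m}$ is $\lim_n\H^i(\YY,(F/\mathfrak{m}^nF)/x)$. This is zero for $i>b$. The general case follows by filtered colimits.
\end{proof}

Now let $G=\GL_N$ over $\F_p$, with Frobenius kernel $G_{(1)}$. Let $D\in\D(\B G)$ be the Frobenius pushforward of the de Rham complex of $\B G$. By the Cartier isomorphism, $S=\H^*(D)$ is $\Sym(\g^\vee)$ with generators in degree $2$. Projection to $0$-forms is an algebra map $D\to\RG(G_{(1)},\F_p)$. We use the following known results, in which $C$ is a finitely generated commutative $\F_p$-algebra with a rational $G$-action.
\begin{enumerate}
\item[(F1)] The conjugate filtration of $D$ splits: $D\cong\bigoplus_j\Sym^j(\g^\vee)[-2j]$ in $\D(\B G)$ \cite[\S5]{Pet}.
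\item[(F2)] The algebra $\H^*(G,C)$ is finitely generated, and $\H^*(G,M)$ is a finite module over it for every finite $G$-equivariant $C$-module $M$ \cite[Theorems 1.1, 1.5]{TvdK}.
\item[(F3)] $\H^*(G_{(1)},C)$ is finite over $\H^*(G_{(1)},\F_p)\otimes C$, where $C$ acts through its Frobenius \cite[Theorem 1.5]{FS}.
\item[(F4)] Over $k=\overline{\F}_p$, every closed point of $\spec\H^{\mathrm{even}}(G_{(1)},k)$ other than the origin comes from an embedding $\alpha_p\to G_{(1),k}$ \cite[Theorem 5.2]{SFB}.
\end{enumerate}

\begin{lemma}\label{frobker}
The map $S\to\H^*(G_{(1)},\F_p)$ is finite.
\end{lemma}

\begin{proof}
By (F4), it suffices to show that $\H^2(D)\otimes k\to\H^2(\alpha_p,k)$ is nonzero for each embedding of $\alpha_p$. The embedding is given by a nonzero matrix whose $p$-th power vanishes. The truncated exponential extends it to a homomorphism $\G_a\to G_k$, which is injective on Lie algebras. So it is enough to show that $\H^2(D')\to\H^2(\alpha_p,k)$ is injective, where $D'$ is the analogue of $D$ for $\G_a$.

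The Hodge filtration of $D'$ has graded pieces $\RG(\alpha_p,k)[-2j]$. Consider the exact sequence
$$\H^1(D')\to\H^1(\alpha_p,k)\to\H^2(\fil^1D')\to\H^2(D')\to\H^2(\alpha_p,k).$$
The first term is zero and the next two are one-dimensional. Hence the last map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{param}]
Write $X_W=Y/G$ as in Lemma \ref{small}. Descend $Y_0$, its $G$-action and the finite cover to a finitely generated subring of $A_0$. This gives $\YY=\spec(C)/G$ as in Lemma \ref{uniform}, with an affine map $X_{W,0}\to\YY$. Since $\R_0=A_0[t]\times_{A_0}A_0[u]$, a Hodge class lifts to $\R_0$ once it lifts to both $A_0[t]$ and $A_0[u]$.

\emph{Step 1: the classes $x$.} Pullback of forms from $\B G$ and multiplication by $p$-th powers of functions define algebra maps
$$\RG(G,D\otimes C)\to\RG_{\mathrm{dR}}(\YY)\to\RG(\YY,\O)=\RG(G,C).$$
The composite is induced by $D\otimes C\to\RG(G_{(1)},C)$, where $G/G_{(1)}$ is identified with $G$. So it underlies a multiplicative map of spectral sequences, which on $E_2$ is
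$$\H^*(G,S\otimes C)\to\H^*(G,\H^*(G_{(1)},C)).$$
By (F2), (F3) and Lemma \ref{frobker}, the source is finitely generated and the target is finite over it. By (F1) the source consists of permanent cycles. So the map on $E_\infty$ is finite, and $\H^*(G,C)$ is finite over the finitely generated algebra $\H^*(G,D\otimes C)$.

Hence $\H^*(\YY,\O)$ is finite over $\H^0(\YY,\O)[x]$, for some classes $x$ of positive even degree that come from de Rham cohomology. By (F2) and Lemma \ref{uniform}, they satisfy condition (a) on $\YY$, and thus on $X_{W,0}$. They lift to $A_0[t]$ by construction. They lift to $A_0[u]$ because the weight $0$ part of that specialization is $\O$.

\emph{Step 2: the classes $y$.} Choose finitely many sections that generate $\g^\vee$ on the finite affine cover of $\YY$. The coefficients of their characteristic polynomials along this cover lie in $(\Sym^j\g^\vee\otimes C)^G$. Let $y$ consist of the coefficients with $j>0$, viewed as classes of weight $j$ and degree $2j$. By the Cayley--Hamilton theorem, $\Sym(\g^\vee)$ is finite over $\O[y]$. So $\BB/y$ has finitely many weights, and (b) follows from (\ref{koszul}).

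Fix one of these classes, say $y_i$. By Lemma \ref{lift}, for each $m$ some power of $y_i$, of weight $j'$ say, lifts to $A_0[t]/t^m$. The obstruction to lifting further to $A_0[t]$ lies in $\H^{2j'+1}$ of the step $\fil^{j'+m}$ of the Hodge filtration. By (\ref{koszul}), this step lies in degrees $\ge2(j'+m)-\dim Y$. So the obstruction vanishes for large $m$.

For $A_0[u]$ we use the Hodge--Tate sheaves $\HH_{\overline{\Prism}}$ of \cite[Construction 4.5.1]{BL}. They live on $\B\G_m^\sharp$, which has cohomological dimension $1$ \cite[Theorem 3.4.13, Proposition 3.5.11]{BL}, and they pull back to relative Hodge--Tate cohomology over any bounded prism. Let $G^\bullet$ be the standard simplicial presentation of $\B G$ over $\Z_p$, and put
$$\HH=\bigoplus_j\Tot\big(\fil_j\HH_{\overline{\Prism}}(G^\bullet)\{j\}\otimes_{\O(G^\bullet)}\O(G^\bullet\times\spec C)\big).$$
This is a graded algebra on $\B\G^\sharp_{m,\F_p}$. Its pullback to $A_0$ maps to $\RG(X_W;A_0[u])$, compatibly with the passage to graded pieces. Its fiber at the point given by the prism $(\Z_p,(p))$ is $\bigoplus_j\RG(G,\tau^{\le2j}D\otimes C)$.

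By (F1), $y_i$ lifts to a class $\tilde y$ of this fiber. The group $\G^\sharp_{m,\F_p}$ acts on the cohomology ring of the fiber, and $p$-th powers vanish in the augmentation ideal of its coordinate ring. So $\tilde y^p$ is invariant. As the cohomological dimension is $1$, it lifts to a global class of $\HH$. The image of this class in the graded piece lies in the lowest possible degree, so it is determined by its fiber $y_i^p$. Thus $y_i^p$ lifts to $A_0[u]$. After replacing the $y_i$ by powers, we have Hodge parameters that lift to $\R_0$.

\emph{Step 3: lifts are parameters.} Let $z$ be a homogeneous lift of any Hodge parameters $x,y$. By Remark \ref{devissage} and Lemma \ref{coef}(4), it suffices to bound $\RG(X_{W'},\EE;E)/z$ for $A_0$-modules $E$. By Lemma \ref{coef}(1), this is a finite extension of complexes
$$\RG(X_{W',0},F\otimes(\AA/y)\otimes E)/x.$$
By (b), $F\otimes(\AA/y)$ is perfect. The map $X_{W',0}\to X_{W,0}$ is affine, so (a) gives a uniform bound.

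Finally, by Lemma \ref{lift}, suitable powers of $z$ lift to $\R/(p,I)^m$. They are parameters there, because modules over this ring are extensions of $m$ modules over $\R_0$. This treats every $B$ when $I$ is principal. In general, choose parameters on the members of a finite cover of $\spec(B)$ by standard opens, clear denominators, and concatenate the sequences.
\end{proof}

\subsection{The local cohomology \texorpdfstring{$F$}{F}-gauge}
For small $W$, we take $\Gamma_+$ over the algebra $\RG(X_W;B)$. Since parameters restrict to parameters, $\Gamma_+\RG(X_W,\EE;B)$ is functorial in $W$ and $B$, and takes Nisnevich squares to pullbacks.

\begin{definition}
Put $\RG_+(X,\EE;B)=\RG\big(P,\,W\mapsto\Gamma_+\RG(X_W,\EE;B)\big)$.
\end{definition}

\begin{theorem}\label{basechange}
The complex $\RG_+(X,\EE;B)$ is bounded above and commutes with base change in $B$. For $B=A_0[s]$, its weight filtration is finite modulo $\D^{\le-n}$ for every $n$.
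\end{theorem}

\begin{proof}
By Remark \ref{finitelimit}, it suffices to treat $\Gamma_+\RG(X_W,\EE;B)$. Choose parameters $z$, and put $\Phi(E)=\RG(X_W,\EE;E)/z$ for bounded complexes $E$ of $B$-modules. This functor sends modules into $\D^{\le b}$ and commutes with their direct sums. In particular, boundedness follows from (\ref{cells}).

Given a module $E$ and $n>0$, there is a map $E'\to E$ from a bounded complex of free modules whose cofiber is $E''[n]$ for a module $E''$. The transformation $\Phi(B)\otimes_B-\to\Phi$ is an isomorphism on $E'$, and both functors send $E''[n]$ into $\D^{\le b-n}$. As $n$ is arbitrary, it is an isomorphism on $E$. Taking $E=B'$ and using (\ref{cells}) proves base change.

For $B=A_0[s]$, take $z$ to be a homogeneous lift of Hodge parameters. By Step 3 above, $\Phi(B)/s$ has finitely many weights. By Lemma \ref{coef}(4) and Construction \ref{weight}, the weight filtration of $\Phi(B)$ is therefore finite. All but finitely many of the pieces (\ref{cells}) lie in $\D^{\le-n}$, which gives the last claim.
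\end{proof}

By (\ref{limB}), these complexes define an $F$-gauge $\RG_{\Prism,+}(X/A,\EE)$. It maps compatibly to all $\EE(U)$, hence to $\RG_\Prism(X/A,\EE)$. This proves Theorem \ref{introbc}.

\section{Gysin maps for finite morphisms}\label{secgysin}

Gysin maps for schemes are constructed in \cite{Tan,Tan2,Kip}. We need them as module maps, coherently on all charts of a stack. We obtain this by showing that the space of candidates is discrete, and then imitating Grothendieck's residue symbol.

Let $g\colon Z\to V$ be a finite map of smooth affine formal schemes, with $\dim V-\dim Z=c$. Put
$$\Gys(Z/V)=\Map_{\Prism_V}(\Prism_Z,\Prism_V\{c\}[2c]),$$
the mapping spectrum of modules in $\FGauge(A,I)$. The K\"unneth formula gives exterior products, and pullbacks along maps transversal to $g$. It also shows that $\Gys$ is a Zariski sheaf on $V$ that vanishes away from $g(Z)$. So the definition extends to non-affine $V$. If $g$ factors through $\P^1_V$, then taking global sections and projecting to the second summand in Example \ref{prismatic}(3) defines
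$$\tr\colon\Gys(Z/\P^1_V)\to\Gys(Z/V).$$

\begin{proposition}\label{purity}
The spectrum $\Gys(Z/V)$ is coconnective, and $\tr$ is an isomorphism.
\end{proposition}

\begin{proof}
We may assume that $V$ is affine of dimension $n$. A mapping spectrum of $F$-gauges is the fiber of a map from the mapping spectrum on $\spf(\R)/\G_m$ to the one on the locus $t\ne0$. We decompose the targets in both.

For the first, $\R/(p,I)^m$ is a finite extension of weight shifts of modules $E[s]$, with $E$ an $A_0$-module. In each weight, $(\Prism_V)_{A_0[s]}\otimes_{A_0}E$ is the limit of its reductions modulo the powers of $s$. For the second, $A/(p,I)^m$, viewed as an $A$-module through $\varphi$, is a finite extension of $A_0$-modules. By completeness, it therefore suffices to prove both claims for
$$\RHom_{R_V}(R_Z,R_V\otimes_{A_0}E)[2c],$$
where $R_V$ is either $\Omega^\star_{V_0}$ or the Hodge--Tate complex of $V$ over $A_0$.

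In both cases $R_V$ is an $\O_{V_0}$-algebra whose cohomology is the exterior algebra on $\Omega^1_{V_0}$. So the truncation $\epsilon\colon R_V\to\Omega^n_{V_0}[-n]$ induces an isomorphism of $R_V$-modules $R_V\cong\RHom_{\O}(R_V,\Omega^n_{V_0}[-n])$. Hence
\begin{equation}\label{frobalg}
\RHom_{R_V}(R_Z,R_V\otimes E)=\RHom_{\O_{V_0}}(R_Z,\Omega^n_{V_0}\otimes E[-n]).
\end{equation}
The complex $R_Z$ is an extension of the $g_*\Omega^j_{Z_0}[-j]$ with $j\le n-c$. By duality for the finite map $g$, the complex $\RHom(g_*\Omega^j_{Z_0},\Omega^n_{V_0}\otimes E)$ is concentrated in degree $c$. So (\ref{frobalg}) lies in degrees $\ge2c$, which is the first claim.

For the second, $\RG(\P^1_V,R)[2]$ lies in degrees $\le n$, with top cohomology $\H^1(\P^1_{V_0},\Omega^{n+1})$. The projection to $R_V$, followed by $\epsilon$, factors through this top cohomology. By Example \ref{prismatic}(3), it identifies the latter with $\Omega^n_{V_0}$. So under (\ref{frobalg}), $\tr$ is the Serre duality isomorphism for $\P^1_{V_0}\to V_0$, up to a unit.
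\end{proof}

In particular, $\pi_0\Gys$ is a Zariski sheaf of sets. Let $\delta\in\pi_0\Gys(0/\P^1)$ be the unique class whose trace is the identity.

\begin{theorem}\label{gysin}
There are canonical classes $\gamma_{Z/V}\in\pi_0\Gys(Z/V)$, compatible with transversal pullback, with the following property. Let $k$ be a field over $A_0$, and let $V'\to V_k$ be a map from a smooth affine $k$-scheme that is transversal to $Z_k$. If $Z'=Z\times_VV'$ is nonempty, then the induced map of $\Omega^\star_{V'}$-modules $\Omega^\star_{Z'}\to\Omega^\star_{V'}(c)[2c]$ is nonzero.
\end{theorem}

\begin{proof}
Suppose first that $g$ is a closed immersion. Locally, $Z$ is the transversal preimage of the origin under a map $h=(h_1,\ldots,h_c)\colon V\to\A^c$. We claim that $h^*\delta^{\boxtimes c}$ does not depend on $h$.

Two choices differ locally by an invertible matrix. So they differ by a sequence of substitutions $h_i\mapsto ah_i+bh_j$, with $a$ a unit and $j\ne i$ (for $c=1$ there is no second term). It suffices to treat the universal substitution. There $V=\P^1_T$, with coordinate $h_i$, over $T=\G_m\times\A^1\times\A^{c-1}$, with coordinates $a$, $b$ and the remaining $h_j$. The substitution is a $T$-automorphism of $\P^1_T$ that fixes $\infty$ and restricts to the identity on $Z$. So it preserves $\tr$, and it acts trivially on $\pi_0\Gys(Z/\P^1_T)$ by Proposition \ref{purity}. This proves the claim, and the local classes glue to a class $\delta_{Z/V}$.

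For general $g$, with $V$ affine, choose a closed immersion $Z\to\A^n_V$ over $V$. Then $Z$ is closed in $Q=(\P^1)^n_V$, and we put
$$\gamma_{Z/V}=\tr^n(\delta_{Z/Q}).$$
The order of the coordinates is irrelevant, since $\tr^n$ extracts the coefficient of the product of the $n$ Chern classes. To see that the immersion is irrelevant, it is thus enough to add one coordinate. Extend the new coordinate to a function on $\A^n_V$. Translation by this function preserves the trace, so we may assume that the new coordinate is zero. Then the claim is the identity $\tr(\delta_{Z/Q}\boxtimes\delta)=\delta_{Z/Q}$. The construction clearly commutes with transversal pullback.

The map in the last assertion is given by the same recipe in Hodge cohomology over $k$, where the proof of Proposition \ref{purity} still applies. So we may assume that $Z'\to V'$ is a closed immersion. By (\ref{frobalg}), $\delta$ gives a nonzero element of $\Ext^1(k,\Omega^1_{\A^1})$. Hence $\delta^{\boxtimes c}$ gives a nonzero element of $\Ext^c(k,\Omega^c_{\A^c})$. Along $Z'$ the map $h$ is smooth, so it is flat and $h^*\Omega^c_{\A^c}\to\Omega^c_{V'}$ is locally split injective. Thus the pullback is nonzero.
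\end{proof}

\begin{construction}[The diagonal]\label{diag}
Let $\iota\colon X\to X\times X$ be the diagonal. For a chart $V$ of $X\times X$, the pullback $Z\to V$ of $\iota$ is a finite map of smooth affine formal schemes, with $c=d$. Maps between charts are transversal to it. Since the spectra $\Gys(Z/V)$ are coconnective, the classes $\gamma_{Z/V}$ determine a point of their limit, uniquely up to contractible choice. Thus we obtain $\Prism_V$-linear maps
$$\gamma\colon\Prism_Z\to\Prism_V\{d\}[2d],$$
coherently functorial in the chart $V$.
\end{construction}

\section{Poincar\'e duality}\label{secdual}

We now construct the duality map, show that it is an isomorphism, and discuss when it simplifies.

\subsection{The duality map}
Let $W$ be small and let $U$ be a chart of $X$. Then $U_W=U\times_XX_W$ is affine. Apply Construction \ref{diag} to $V\times U$, for charts $V$ of $X_W$. Tensor with $\EE(V)$ over $\Prism_V$, specialize to $B$, and take the limit over $V$. Since $(\Prism_U)_B$ has finite Tor amplitude, we get a map
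$$\EE(U_W)_B\to\RG(X_W,\EE;B)\otimes_B(\Prism_U\{d\})_B[2d],$$
which is linear over $\RG(X_W;B)\otimes_B(\Prism_U)_B$.

The source is bounded, so it is torsion over $\RG(X_W;B)$. Hence the map lifts uniquely to the local cohomology of the first factor. The lifts are functorial in $W$, $U$, $B$ and $\EE$, because the transition maps preserve parameters. Take the limit over $W$, using Remark \ref{finitelimit}, and then over $B$. We obtain $\Prism_U$-linear maps of $F$-gauges
$$\eta\colon\EE(U)\to\RG_{\Prism,+}(X/A,\EE)\otimes\Prism_U\{d\}[2d],$$
functorial in $U$ and $\EE$. Composition with $\eta$ defines
\begin{align*}
\theta&\colon\RG_{\Prism,+}(X/A,\EE)^\vee\to\RG_\Prism(X/A,\EE^\vee)\{d\}[2d],\\
\theta_E&\colon\RHom_B(\RG_+(X,\EE;B),E)\to\RG(X,\EE^\vee\{d\};E)[2d],
\end{align*}
where $E$ is a module over a specialization $B$.

\begin{theorem}[Prismatic Poincar\'e duality for stacks]\label{main}
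The map $\theta$ and all the maps $\theta_E$ are isomorphisms.
\end{theorem}

\subsection{The Hodge case}
In Hodge cohomology, $\Gamma_+=\Gamma_x\Gamma_y$ locally. We treat the two factors separately.

Apply $\Gamma_+$ to the values of $\AA$ on affine schemes over the $X_{W,0}$. By condition (b), the result is $\Gamma_y\AA$ on each $X_{W,0}$. So it is a graded quasicoherent $\AA$-module $\Gamma_+\AA$ on $X_0$.

\begin{lemma}\label{localdual}
The module $\Gamma_+\AA$ vanishes in weights $>d$. Its weight $d$ part $\LL$ is invertible, and multiplication induces isomorphisms $(\Gamma_+\AA)_{d-j}\cong\AA_j^\vee\otimes\LL$.
\end{lemma}

\begin{proof}
We work locally and trivialize $\g$. Then $\Gamma_+$ is local cohomology along the generators of the polynomial ring $\H^*(\BB)$. So the analogous statement holds for $\BB$, with $-\dim G$ in place of $d$. It also holds for the exterior algebra in (\ref{koszul}), with $\dim Y$ in place of $d$. Now filter $\AA$ and $\Gamma_+\AA$ by (\ref{koszul}). The top weight of $\Gamma_+\AA$ is $\dim Y-\dim G=d$, and it occurs only in the top graded piece. On graded pieces, the multiplication pairing is the tensor product of the two perfect pairings.
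\end{proof}

Let $f\colon X_0\to\spec(A_0)$ be the structure map. For $F\in\D(X_0)$, put
$$f_+F=\RG\big(P,\,W\mapsto\Gamma_+\RG(X_{W,0},F)\big),$$
where $\Gamma_+=\Gamma_x$ is taken over $\RG(X_{W,0},\O)$. This plays the role of the renormalized pushforward of \cite{DG}.

We recall two results of Hall and Rydh on a quasi-compact stack with finite diagonal \cite[Theorem A, Lemma 4.5]{HR}. Its derived category is generated by one compact perfect complex. A perfect complex $K$ is compact if and only if $\RHom(K,F)$ is bounded above uniformly in the quasicoherent sheaf $F$. Note also that the dual of a compact $K$ is compact, being a retract of $K^\vee\otimes K\otimes K^\vee$.

So by condition (a), $\RG(X_{W,0},-/x)$ preserves colimits. Hence $f_+$ preserves colimits and is $\D(A_0)$-linear. It also follows that $\RG_+$ of the system $F\otimes\Omega^\star$ is $f_+(F\otimes\Gamma_+\AA)$.

Being compactly generated, $\D(X_0)$ is dualizable, so $\D(X_0\times X_0)=\D(X_0)\otimes_{\D(A_0)}\D(X_0)$. Let $q$ be the second projection and put $q_+=f_+\otimes\id$. The map $f_+\to f_*$ induces $q_+\to q_*$. The next lemma is Verdier's argument with the diagonal \cite{Ver}; for coherent duality on tame stacks, see \cite[\S3]{HP}.

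\begin{lemma}\label{serre}
The right adjoint of $f_+$ is $E\mapsto\omega\otimes E$ for an invertible $\omega\in\D(X_0)$. The map $q_+\iota_*\to q_*\iota_*=\id$ is an isomorphism, and it is adjoint to an isomorphism $\O\cong\iota^!(\omega\boxtimes\O)=\omega\otimes\iota^!\O$.
\end{lemma}

\begin{proof}
Let $K_1$ be a compact generator of $\D(X_1)$. Its pullback $K$ along the affine map $X_0\to X_1$ is a compact generator, and stays compact on each $X_{W,0}$. There the classes $x$ act nilpotently on $K$, so $f_+K=\RG(X_0,K)$.

The functor $\RG(X_1,K_1\otimes-)$ preserves colimits. So $\RG(X_1,K_1)$ has finite Tor amplitude and its base change is $\RG(X_0,K)$. By properness it has coherent cohomology, so it is perfect. Thus $f_+$ preserves compact objects. Its right adjoint therefore preserves colimits, and has the form $\omega\otimes-$. Consequently the right adjoint of $q_+$ sends $\O$ to $\omega\boxtimes\O$.

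On a chart $g\colon U\to X$, the map $q_+\iota_*F\to F$ becomes $f_+(g_*g^*F)\to f_*(g_*g^*F)$. This is an isomorphism, because the classes $x$ vanish on the affine scheme $U_{W,0}$. Passing to right adjoints gives $\O\cong\iota^!(\omega\boxtimes\O)$. Finally $\iota$ is finite and $\iota_*\O$ is perfect, so $\iota^!=\iota^!\O\otimes\iota^*$. In particular $\omega$ is invertible.
\end{proof}

Push forward the Hodge specialization of $\gamma$ from the charts to $X_0\times X_0$. This gives an $\AA\boxtimes\AA$-linear map $\iota_*\AA\to\AA\boxtimes\AA(d)[2d]$. Base change along $\AA\to\O$ in the second factor turns it into $\iota_*\O\to\AA\boxtimes\O(d)[2d]$. The source is now torsion, so the map lifts to $\Gamma_+\AA\boxtimes\O(d)[2d]$. In weight $0$ we get
$$\kappa\colon\iota_*\O\to\LL[2d]\boxtimes\O.$$

\begin{lemma}\label{kappa}
There is an isomorphism $\omega\cong\LL[2d]$ under which $\kappa$ is adjoint to the isomorphism $\O\cong\iota^!(\omega\boxtimes\O)$ of Lemma \ref{serre}.
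\end{lemma}

\begin{proof}
The adjoint of $\kappa$ is a map $\O\to\LL[2d]\otimes\iota^!\O$ of invertible complexes. It suffices to show that it is nonzero at each point $e\colon\spec(k)\to X_0$. Its fiber there is the restriction $\kappa_e\colon e_*k\to\LL[2d]$ of $\kappa$ to $X_k\times\{e\}$.

By Lemma \ref{localdual}, $\Gamma_+\AA$ is the graded $\AA$-module coinduced from $\LL$. So if $\kappa_e=0$, then the $\AA$-linear map $e_*k\to\AA(d)[2d]$ is zero. Let $V'$ be the fiber over $k$ of a surjective chart, and let $Z'=V'\times_{X_k}\spec(k)$. Extension of scalars along $\AA|_{V'}\to\Omega^\star_{V'}$ turns $e_*k$ into $\Omega^\star_{Z'}$, because $\mathrm{L}_{Z'}$ is the cofiber of $\mathrm{L}_{X_k}|_{Z'}\to\mathrm{L}_{V'}|_{Z'}$. It turns our map into the map $\Omega^\star_{Z'}\to\Omega^\star_{V'}(d)[2d]$ induced by $\gamma$. After enlarging $k$ so that $e$ lifts to a chart, this is nonzero by Theorem \ref{gysin}.
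\end{proof}

\begin{proposition}\label{hodge}
For the Hodge specialization and every $A_0$-module $E$, the map $\theta_E$ is an isomorphism.
\end{proposition}

\begin{proof}
The construction of $\eta$ and $\theta_E$ applies to any system of perfect graded $\Omega^\star$-modules, and it is exact in that system. By Lemma \ref{coef}(1), we may assume that the system is $F\otimes\Omega^\star$. Then $\theta_E$ is the product over $j\ge0$ of maps
$$\RHom\big(f_+(F\otimes(\Gamma_+\AA)_{d-j}),E\big)\to\RHom(F,\AA_j\otimes E)[2d].$$
Here the sum of the targets equals their product, since only finitely many contribute in each degree. Multiplication gives a map of systems $F\otimes\Omega^\star\to(F\otimes\AA_j^\vee)\otimes\Omega^\star(j)$. By Lemma \ref{localdual}, it identifies the $j$-th map for $F$ with the $0$-th map for $F\otimes\AA_j^\vee$. So we may assume $j=0$.

By construction, the $0$-th map is then composition with
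$$F=q_+\iota_*F\xrightarrow{\ \kappa\ }q_+\big((F\otimes\LL[2d])\boxtimes\O\big)=f^*f_+(F\otimes\omega).$$
Up to a shift, it is thus the last arrow in
$$\RHom(F,f^*E)\cong\RHom(F\otimes\omega,\omega\otimes E)\cong\RHom(f_+(F\otimes\omega),E)\to\RHom(F,f^*E).$$
By naturality in $F$, the composite is multiplication by the endomorphism $\O\to f^*f_+\omega\to\O$ formed from $\kappa$ and the counit. By Lemma \ref{kappa}, this endomorphism is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{basechange}, $\theta_E$ depends only on $E$ as an $\R$-module. By Remark \ref{devissage}, we may assume that $B=A_0[s]$. Over this ring $\eta$ is a graded map, so $\theta_E$ respects the weight filtrations. By Theorem \ref{basechange} and Lemma \ref{coef}(4), the filtrations on its source and target are finite modulo $\D^{\ge n}$ for every $n$. On graded pieces we get the components of $\theta_{E^\circ}$, which are isomorphisms by Proposition \ref{hodge}. Hence $\theta_E$ is an isomorphism.

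Now let $N$ be any $F$-gauge. By (\ref{limB}) and the case $E=B$,
\begin{align*}
\Map(N,\RG_{\Prism,+}(X/A,\EE)^\vee)&=\lim_B\Map_B\big(N_B\otimes\RG_+(X,\EE;B),B\big)\\
&\cong\lim_B\lim_U\Map_B\big(N_B,(\EE^\vee(U)\{d\})_B[2d]\big)\\
&=\Map(N,\RG_\Prism(X/A,\EE^\vee)\{d\}[2d]).
\end{align*}
So $\theta$ is an isomorphism.
\end{proof}

\subsection{When the duality simplifies}
It remains to prove Theorem \ref{introsharp}.

\begin{proposition}\label{tame}
If all stabilizers of $X_0$ are \'etale of order prime to $p$, then $\RG_{\Prism,+}(X/A,\EE)\to\RG_\Prism(X/A,\EE)$ is an isomorphism. Conversely, if this map is an isomorphism for the unit $\EE$, then all stabilizers are of this kind.
\end{proposition}

\begin{proof}
Under the first assumption, $\AA$ has finitely many weights and $\RG(X_{W,0},-)$ is exact. So the empty sequences are Hodge parameters, and $\Gamma_+=\id$ by Theorem \ref{param}. Thus $\RG_+(X,\EE;B)=\lim_U\EE(U)_B$ for all $B$, and the claim follows from (\ref{limB}).

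Conversely, if the map is an isomorphism, then the unit of $\RG(X_W;A_0)$ comes from a torsion module. So Hodge parameters $x,y$ are nilpotent, and after taking powers they are zero. By (b), $\AA$ then has finitely many weights. At a geometric point with stabilizer $H$, the fiber of $\AA_j$ has $\H^{2j}=\Sym^j((\operatorname{Lie}H)^\vee)$, so $H$ is \'etale. By (a), $X_{W,0}$ has finite cohomological dimension. So does $\B H$, which is affine over it. Hence $p$ does not divide the order of $H$.
\end{proof}

\begin{theorem}\label{global}
Suppose that $X$ is Deligne--Mumford, or has a representable map to $\B H$ for a finite locally free group scheme $H$ over $A/I$. Then for every specialization $B$,
$$\RG_+(X,\EE;B)=\Gamma_+\RG(X,\EE;B),$$
where the local cohomology on the right is taken over $\RG(X;B)$.
\end{theorem}

\begin{proof}
It suffices to find classes $z$ on $X$ that restrict to parameters on every small $W$. Indeed, by Remark \ref{finitelimit}, $\RG(X;B)/z$ is then bounded above and $\Gamma_z$ commutes with $\RG(P,-)$. As at the end of the proof of Theorem \ref{param}, it is enough to find homogeneous classes of $\RG(X;\R_0)$ that give Hodge parameters on every small $W$.

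In the second case, the coarse space of $\B H$ is itself small. Pull back the classes constructed for $\B H$ in the proof of Theorem \ref{param}. Condition (a) persists, since the representable map $X_{W,0}\to\B H_0$ has finite cohomological dimension. Condition (b) follows from (\ref{koszul}), applied to the smooth representable map $X\to\B H\to\B G$.

In the first case no classes $y$ are needed, and we construct $x$ by the method of Venkov and Quillen \cite{Qui}. We may assume that $X_1$ is Deligne--Mumford. Let $\pi\colon X_1\to P_1$ be the projection, and let $m$ be a common multiple of the orders of the stabilizers. \'Etale locally on $P_1$, the stack $X_1$ has a finite \'etale cover of degree $m$ by a scheme. The Chern classes of the permutation representation of the symmetric group then give local sections $c_1,\ldots,c_m$ of $\mathrm{R}^*\pi_*\F_p$.

At a geometric point with stabilizer $H$, the stalk of this sheaf is $\H^*(H,\F_p)$. Since $H$ acts freely on the fiber of the cover, the germ of $c_i$ is the Chern class of $m/|H|$ copies of the regular representation. So the local sections glue. The Leray spectral sequence of $\pi$ is multiplicative and has finitely many columns. Hence suitable $p$-power powers of the $c_i$ lift to $\H^*_{\text{\'et}}(X_1,\F_p)$.

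Let $x$ be the images of these lifts in $\H^*(X_0,\O)$. They come from de Rham cohomology, so they lift to $\R_0$. The cohomology of a finite group with coefficients in a finite-dimensional module is finite over the Chern classes of a faithful representation. So (a) holds by Lemma \ref{uniform}.
\end{proof}

\begin{remark}
In the situation of Theorem \ref{global}, let $B$ be a field, for instance one that computes the de Rham cohomology of a fiber of $X$. Then Theorem \ref{main} and the stable Koszul complex give a spectral sequence
$$\H^a_{(z)}\big(\H^*(X;B)\big)^b\Longrightarrow\H^{2d-a-b}(X;B)^\vee,$$
which starts from the local cohomology of the graded ring. For $X=\B H$ with $H$ constant, this is the form in which (\ref{bcg}) appears in \cite{Gre}.
\end{remark}

Finally, we show that Theorem \ref{global} does not extend to all $X$.

\begin{example}\label{counter}
Let $(A,I)=(\Z_p,(p))$. Let $H$ be the Frobenius kernel of the additive group of the line bundle $\O(1)$ on $\P^1_{\F_p}$, and let $\pi\colon X=\B H\to\P^1$. This is a proper smooth stack of dimension $1$ with finite diagonal. It is the twist of $\B\alpha_p\times\P^1$ by the scaling action of $\G_m$, and this action decomposes $\pi_*\AA$ into eigenspaces.

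Compute the Hodge cohomology of $\B\alpha_p$ from the presentation $\B\alpha_p=\A^1/\G_a$. All coordinates on the \v{C}ech nerve have positive scaling degree. So the eigenspace of $\pi_*\AA$ of degree $0$ is $\O\oplus\Omega^1_{\P^1}[-1]$, and those of negative degree vanish. The eigenspace of degree $m>0$ is an extension of a sum of shifts of $\O(-m)$ by a sum of shifts of $\O(-m)\otimes\Omega^1_{\P^1}$. The connecting maps on cohomology sheaves vanish, since there is no nonzero map $\O(-m)\to\O(-m-2)$.

Thus the cohomology sheaves of $\pi_*\AA$ in positive degrees have no global sections. So every class of positive degree in $R=\RG(X,\AA)$ vanishes over both standard affine opens of $\P^1$, and its square is zero. Hence $\Gamma_+R=R$.

On the other hand, $\mathrm{R}^{2i}\pi_*\O=\O(-pi)$ has nonzero $\H^1$ for all $i\geq1$, so $R$ is unbounded above. Therefore $(\Gamma_+R)^\vee$ is unbounded below, and is not isomorphic to any shift of $R$. So for this stack the local cohomology in Theorem \ref{main} has to be formed before taking global sections on $P$.
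\end{example}

\end{document}
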